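\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent\textbf{Proof -- }}
\def\qed{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\G{\mathbb{G}}
\def\wG{\widetilde G}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\gs{\mathfrak{s}}
\def\gz{\mathfrak{z}}
\def\gen{\mathsf{g}}
\def\vol{\mathrm{vol}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\db{\bar\partial}
\def\eps{\varepsilon}

\title{Yang-Mills measure for non-trivial bundles\\ and Wilson loops along closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

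\begin{document}
\maketitle

\begin{abstract}
L\'evy proved that the Yang-Mills measures on a compact surface which
correspond to different bundles or total areas are mutually singular.
We show that this singularity is carried by one trace per primitive
closed geodesic of a hyperbolic metric, even after all geodesics
shorter than any given length have been discarded. These traces
determine almost surely the whole field up to gauge. They separate the
measures for all area forms and all bundles, except for central twists
by powers of the canonical bundle, which give equivalent laws. Cone
points are allowed, so that every genus is covered.
\end{abstract}

\section*{Introduction}

The two-dimensional Yang-Mills measure describes a random holonomy
along the paths of a surface $M$, with values in a compact connected
Lie group $G$. After the work of B.~Driver \cite{Driver} in the plane,
it was constructed on compact surfaces by A.~Sengupta \cite{Sengupta}
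and T.~L\'evy \cite{Levy03}. In \cite{Levy06}, L\'evy obtained from a
lattice theory one measure $P_{\sigma,z}$ for each area form $\sigma$
and each bundle type $z\in\pi_1(G)$. He proved that changing $z$, or
multiplying $\sigma$ by a constant, produces a singular measure
\cite[Theorem 3.6]{Levy06}. Singularity with respect to the uniform
measure on holonomies had been studied by C.~Fleischhack
\cite{Fleischhack}. Later works have enlarged the class of paths
\cite{Levy10} and realized the field as a random distribution
\cite{Chevyrev,CKM,CDGRT,DN}.

L\'evy's proof of singularity follows the holonomy along a continuous
family of based loops which grows from a point and sweeps the surface.
The area is read on the smallest loops, and the bundle is found by
lifting a continuous path to the universal cover of $G$. Our purpose
is to show that neither small loops, nor a continuous family, nor a
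base point is needed. We give $M$ a hyperbolic metric, unrelated to
$\sigma$, and observe only the traces of the holonomies along long
primitive closed geodesics. We prove that the tail $\sigma$-field of
this countable family is, up to null sets, the whole gauge-invariant
$\sigma$-field. We also decide, for every two pairs $(\sigma,z)$ and
$(\sigma',z')$, whether the laws of these traces are equivalent or
singular. When $G$ is semi-simple, they are singular as soon as the
pairs differ. When $G=U(n)$ and $M$ has genus $\gen$ and no cone
point, the traces detect $\sigma$, and they detect the degree exactly
modulo $n(2\gen-2)$. The precise statement is Theorem \ref{main}.

For smooth connections, recovering the gauge class from these traces
is known as the holonomy inverse problem. M.~Ceki\'c and T.~Lefeuvre
\cite{CL} solved it near generic connections in dimension at least
three, and globally in negative curvature under a spectral condition.
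On surfaces it has a negative answer: G.~Paternain \cite{Pat09,Pat11}
found non-trivial connections, already for $SU(2)$, whose holonomy
along every closed geodesic is trivial. Our theorem must therefore use
the randomness of the field. We follow the general scheme of these
works. Equality of traces gives an intertwiner on the unit tangent
bundle, and one shows that it does not depend on the velocity. In the
smooth case this rests on the finiteness of its Fourier series, proved
in \cite{Pat09,GPSU} by energy identities involving the curvature.
These identities are not available here, because the curvature is a
white noise. We replace them by a $\db$-estimate which requires only a
H\"older bound on the holonomy of triangles.

The first section fixes the notation and states the theorem. In the
second, we describe the regularity of a typical field. The use of
triangles, of additive functions on segments and of a gauge built
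scale by scale comes from \cite{Chevyrev,CCHS}. The third section
contains the analytic part. It takes place on a quotient of the
bidisk, studied by M.~Adachi \cite{Adachi}, which is the transport
twistor space of \cite{BP,BLP}. The complexified transport equation
solved there is that of R.~Novikov \cite{Novikov}, and the weighted
estimate is in the spirit of \cite{DF}. In the fourth section we prove
that, in positive genus, the holomorphic adjoint bundle defined by the
field is almost surely semistable. The last section concludes, using a
version for rough connections of the Liv\v{s}ic theorem of
\cite{Parry,CL}, based on Brin's transitivity group \cite{Brin}.

We treat only metrics of constant negative curvature, and we impose a
lower bound on the hyperbolic area when $M$ is a sphere. We do not
settle the cases of variable negative curvature and of flat tori. For
the round sphere the result is false (Remark \ref{round}).

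\section{The measures and the observables}

\subsection{Surfaces and groups}

Let $\Gamma$ be a discrete cocompact subgroup of $PSL_2(\R)$, acting
on the upper half-plane $\H$. The quotient $M=\Gamma\backslash\H$ is a
closed oriented surface of some genus $\gen$, possibly with cone
points. Near a cone point we use the smooth structure given by
geodesic polar coordinates, the total angle being rescaled to $2\pi$.
Then the hyperbolic area $\vol$ is a smooth area form and broken
geodesics are piecewise smooth. Holomorphic objects on $M$ refer to
the quotient complex structure. A closed geodesic is a periodic orbit
of the geodesic flow on the manifold $SM=\Gamma\backslash S\H$.

Set $\kappa=\vol(M)/2\pi$, and let $N$ be the least common multiple of
the orders of the cone points. Then $N\kappa$ is a positive integer,
equal to $2\gen-2$ if there is no cone point. \emph{If $\gen=0$, we
assume that $\kappa>2$.} Every closed oriented surface is obtained in
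this way. For the sphere, nine cone points of order two suffice.

Let $G$ be a compact connected Lie group with a bi-invariant metric.
Its Lie algebra is the orthogonal sum of its centre $\gz$ and of a
semi-simple ideal $\gs$. The universal cover $\wG$ is the product of
$\gz$ and of a compact group. Let $\Pi\simeq\pi_1(G)$ be the kernel of
$\wG\to G$, and set $\Pi_0=\Pi\cap\gz$. This group is torsion-free. We
identify an element $\nu=\exp(2\pi Y_\nu)$ of $\Pi_0$ with the central
homomorphism $e^{i\theta}\mapsto\exp(\theta Y_\nu)$ from $U(1)$ to $G$.

\subsection{The Yang-Mills measures}

Let $p_t$ and $\tilde p_t$ be the heat kernels of $G$ and $\wG$.
Consider a graph $\G$ on $M$ whose faces are disks, and an assignment
$g$ of an element of $G$ to each edge. Choose for each face $F$ a lift
$y_F\in\wG$ of the holonomy $h_{\partial F}(g)$ along its oriented
boundary. If $\tilde g$ is a lift of $g$, then
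$y_F=h_{\partial F}(\tilde g)z_F$ with $z_F\in\Pi$. The product of the
$z_F$ does not depend on $\tilde g$. We call it the \emph{type} of
$(g,y)$.

Let $\sigma$ be a smooth positive area form, in which we absorb the
temperature, and let $z\in\Pi$. By \cite[Theorem 3.4]{Levy06}, there
is a unique probability measure $P_{\sigma,z}$ on the multiplicative
functions $(H_c)$ of piecewise smooth paths with the following two
properties. The process is continuous in probability for convergence
in length with fixed endpoints. Its law on the edges of any graph is
the law of $g$ under
\begin{equation}\label{discrete}
\frac1{Z_{\sigma,z}}\,\mathbf 1_{\{\mathrm{type}(g,y)=z\}}
\prod_F\tilde p_{\sigma(F)}(y_F)\,dg ,
\end{equation}
with the counting measure on the lifts $y$. The constant
$Z_{\sigma,z}>0$ does not depend on the graph. Dropping the indicator
gives the measure $P_\sigma$ of \cite{Levy03}, whose discrete density
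is proportional to $\prod_Fp_{\sigma(F)}(h_{\partial F})$. Thus
$P_{\sigma,z}$ is bounded by a multiple of $P_\sigma$.

Let $R\subset M$ be an embedded polygonal disk with
$\sigma(R)\le\sigma(M)/2$, and consider loops based at a point of
$\partial R$. We use two standard consequences of the discrete formula
for $P_\sigma$ \cite{Levy03,Levy10}.

\smallskip
\noindent(A) The law of the holonomies of the loops in $R$ has a
density with respect to the planar Yang-Mills measure. This density is
a function of $H_{\partial R}$, bounded uniformly in $R$. Under the
planar measure, suitably based boundaries of the faces $F$ of a graph
have independent holonomies, with densities $p_{\sigma(F)}$.

\smallskip
\noindent(B) Given $H_{\partial R}$, the holonomies of the loops in
$R$ are independent of those of the loops in the closure of
$M\setminus R$.

\subsection{The main theorem}

Let $\I$ be the gauge-invariant $\sigma$-field. It is generated by the
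variables $f(H_{l_1},\dots,H_{l_n})$, where the $l_i$ are loops with a
common base point and $f$ is invariant under simultaneous conjugation.

Fix a faithful representation of $G$ whose character $\chi$ is
preserved by no outer automorphism. The defining representations of
$U(n)$, $SU(n)$, $SO(2n+1)$ and $Sp(n)$ are examples. For a general
$G$, one may add, with distinct multiplicities, irreducible
representations whose highest weights generate the monoid of dominant
weights. Let $\W_\ell$ be generated by the variables $\chi(H_c)$,
where $c$ is a primitive closed geodesic of length at least $\ell$.
Set $\W_\infty=\bigcap_\ell\W_\ell$.

\begin{theorem}\label{main}
Let $\sigma,\sigma'$ be area forms on $M$ and let $z,z'\in\Pi$.

1. Every event of $\I$ coincides $P_{\sigma,z}$-almost surely with an
event of $\W_\infty$.

2. If $\sigma'=\sigma$ and $z'=z\nu^{N\kappa}$ for some $\nu\in\Pi_0$,
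then $P_{\sigma,z}$ and $P_{\sigma',z'}$ are equivalent on $\W_0$, and
even on the $\sigma$-field generated by the conjugacy classes of the
holonomies of all closed geodesics.

3. In every other case, $P_{\sigma,z}$ and $P_{\sigma',z'}$ are
mutually singular on $\W_\infty$.
\end{theorem}

\begin{remark}\label{round}
{\rm On the round sphere, the antipodal map sends each oriented great
circle to itself. Hence, for the trivial bundle, an area measure and
its antipodal image give the same law to the traces along closed
geodesics.}
\end{remark}

\section{The configuration space}

In the coordinates $(a,a^2+b^2)$ of the point $a+ib\in\H$, geodesics
are straight lines. We call this the \emph{standard chart}. A
\emph{projective chart} is obtained from it by composing with an
isometry of $\H$ and an affine map of the plane. We regard a bundle
over $M$ as a $\Gamma$-equivariant bundle over $\H$ in which the
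stabilizer of each point acts trivially on its fibre.

\subsection{Rough connections}

\begin{definition}\label{rough}
Let $Q$ be a continuous principal bundle over $M$ with compact
structure group. A {\sl rough connection} on $Q$ is a continuous
$\Gamma$-equivariant family of isomorphisms $H_{xy}:Q_x\to Q_y$,
$x,y\in\H$, with the following properties.

1. If $x,y,z$ lie on a geodesic, then $H_{yz}H_{xy}=H_{xz}$.

2. There is a constant $C_H$ such that the holonomy of every geodesic
triangle $\Delta$ is within $C_H\vol(\Delta)^{2/5}$ of the identity.

3. Let $\xi,\eta\in\mathbb Q^2$. In the standard chart, let $s_n(x)$
be the distance between the transports from $x$ to $x+(\xi+\eta)/n$
along the segment and along the staircase which alternates steps
$\xi/n^2$ and $\eta/n^2$. Then $ns_n\to0$ in $L^1_{\rm loc}$ as
$n\to\infty$ through powers of two.
\end{definition}

These properties pass to fibre products and to associated Hermitian
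vector bundles. The third one will ensure that the connection form is
linear in the velocity.

Fix a countable dense $\Gamma$-invariant set $\Sigma\subset\H$ which
meets the axis of every hyperbolic element, and a point $o\in\Sigma$
with trivial stabilizer. Consider the countably many loops at $o$
which are projections of broken geodesics with vertices in $\Sigma$.
Let $\X$ be the set of $G$-valued families $(H_l)$, indexed by these
loops, which are the holonomies of a rough connection. It is a Borel
subset of a countable power of $G$, as the reconstruction in the next
proof shows.

\begin{proposition}
The set $\X$ has full measure under $P_\sigma$, hence under every
$P_{\sigma,z}$.
\end{proposition}

\pf Let $U_x$ be the holonomy along the projection of $[o,x]$. The
variables
$$h(x,y)=U_y^{-1}H_{[x,y]}U_x,\qquad
\tau_\gamma(x)=U_{\gamma x}^{-1}U_x\quad(\gamma\in\Gamma)$$
are holonomies of loops at $o$. Choose a $\Gamma$-invariant geodesic
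triangulation whose triangles embed in $M$ with area at most
$\sigma(M)/2$. It cuts any triangle $\Delta$ of a fixed compact set
into boundedly many convex polygons. By (A), for all $p<\infty$,
\begin{equation}\label{moment}
\|d_G(1,H_{\partial\Delta})\|_{L^p}\le C_p\vol(\Delta)^{1/2}.
\end{equation}
The increments of $h$ and $\tau_\gamma$ are products of conjugates of
holonomies of thin triangles. By Kolmogorov's theorem, $h$ and
$\tau_\gamma$ extend from $\Sigma$ to locally $\frac13$-H\"older
functions. The action $\gamma(x,g)=(\gamma x,\tau_\gamma(x)g)$ on
$\H\times G$ defines a bundle over $M$, and $h$ defines an equivariant
transport which satisfies property 1.

In a fixed ball, take a net of mesh $2^{-3n}$. It carries $O(2^{18n})$
triangles. Apply (\ref{moment}) with $p$ large and the Borel-Cantelli
lemma. For large $n$, all those of area at most $2^{1-n}$ have a
holonomy within $2^{-2n/5}$ of the identity. Moving the vertices of an
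arbitrary triangle to the net changes its holonomy by $O(2^{-n})$.
This gives property 2 in the ball, hence for all triangles of bounded
diameter. Now any triangle is the union of two right triangles. If
both legs of a right triangle are longer than $1$, its area is bounded
below and there is nothing to prove. Otherwise, cut it at unit
intervals by perpendiculars to its longer leg. The areas of the pieces
decrease geometrically, so their bounds can be summed.

If $x$ is at distance at least $C/n$ from the elliptic fixed points,
the segment and the staircase lie in a disk embedded in $M$. They
enclose $n$ triangles of total area $O(n^{-3})$, so that
$\mathbb E[s_n(x)]=O(n^{-3/2})$ by (A). The other points of a compact
set have measure $O(n^{-2})$. The expected local $L^1$ norm of $ns_n$
is thus $O(n^{-1/2})$, which is summable over powers of two. \qed

The transport so obtained gives almost surely the holonomy of any
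fixed polygonal loop. Moreover, every loop at $o$ is a limit in length
of loops with vertices in $\Sigma$. Hence every event of $\I$ is
almost surely equal to a conjugation-invariant Borel subset of $\X$.

\subsection{The covariant derivative}

Let $E$ be a Hermitian vector bundle with a rough connection. A local
frame is called \emph{good} if the transport, read in this frame,
satisfies $\|H_{xy}-1\|\le C|x-y|^{4/5}$. Two good frames differ by a
matrix of class $C^{4/5}$.

\begin{lemma}\label{good}
Suppose that every triangle $\Delta$ in the unit disk of a projective
chart has a holonomy within $\delta\,\mathrm{diam}(\Delta)^{4/5}$ of
the identity. If $\delta$ is small enough, there is a continuous frame
$f(x):E_0\to E_x$ on the disk of radius $3/4$ such that
$$\|f(x)-H_{0x}\|\le C\delta,\qquad
\|f(y)-H_{xy}f(x)\|\le C\delta|x-y|^{4/5}.$$
\end{lemma}

\pf Let $\psi_r\geq 0$ be a standard mollifier supported in the disk
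of radius $r/2$. Set $r_n=\theta^n/4$, where $\theta\le1/2$. Define
$$f_0(x)=H_{0x},\qquad
f_{n+1}(x)=\int\psi_{r_n}(z-x)H_{zx}f_n(z)\,dz .$$
These maps have norm at most $1$, and their domains all contain the
disk of radius $3/4$. Let $\omega_n$ be the supremum of
$\|f_n(y)-H_{xy}f_n(x)\|$ over $|x-y|\le r_n$. We have
$\omega_0\le C\delta$, and
\begin{align*}
f_{n+1}(y)-H_{xy}f_{n+1}(x)
&=\int\big(\psi_{r_n}(z-y)-\psi_{r_n}(z-x)\big)
\big(H_{zy}f_n(z)-f_n(y)\big)dz\\
&\quad+\int\psi_{r_n}(z-x)(H_{zy}-H_{xy}H_{zx})f_n(z)\,dz .
\end{align*}
Hence $\omega_{n+1}\le C\theta\omega_n+C\delta r_n^{4/5}$. Choosing
$\theta$ so that $C\theta\le\theta^{4/5}/2$, we get
$\omega_n\le C\delta r_n^{4/5}$. Since $\|f_{n+1}-f_n\|\le\omega_n$,
the limit $f$ exists and $\|f-f_n\|\le C\delta r_n^{4/5}$. Comparing
$f$ with $f_n$ at the scale $|x-y|$ gives the result. \qed

By rescaling, good frames exist near every point. We write $C^{-s}$
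for the H\"older-Besov space of order $-s$. Recall that multiplication
$C^{4/5}\times C^{-s}\to C^{-s}$ is continuous for $0<s<4/5$.

\begin{lemma}\label{form}
In a good frame, there is a matrix-valued $1$-form $A$ of class
$C^{-1/5}$ such that, for every section $s$ of class $C^{4/5}$ and
every vector $\xi$ of a projective chart,
\begin{equation}\label{nabla}
\lim_{t\to0}\frac{H_{x+t\xi,x}\,s(x+t\xi)-s(x)}t
=\partial_\xi s+A(\xi)s
\end{equation}
as distributions. The operator $\nabla=d+A$ depends neither on the
frame nor on the chart. In the frame of Lemma \ref{good}, one has
$\|A\|_{C^{-1/5}}\le C\delta$ on the disk of radius $1/2$.
\end{lemma}

\pf For $y\in[x,z]$, the defect of additivity of $1-H$ is
$(1-H_{yz})(1-H_{xy})$, which is $O(|x-z|^{8/5})$. The sewing lemma
provides a continuous function $\mathsf A(x,y)$, additive along lines,
such that
$$1-H_{xy}=\mathsf A(x,y)+O(|x-y|^{8/5}).$$
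In the frame of Lemma \ref{good},
$\|\mathsf A(x,y)\|\le C\delta|x-y|^{4/5}$.

Let $\pi_\xi$ be the projection along $\xi$ on a transversal line. The
distribution $A_\xi=\partial_\xi[\mathsf A(\pi_\xi x,x)]$ does not
depend on that line. It is homogeneous and continuous in $\xi$, and
\begin{equation}\label{line}
\mathsf A(\cdot,\cdot+t\xi)=\int_0^tA_\xi(\cdot+u\xi)\,du .
\end{equation}
Let us test $A_\xi$ against a bump function of unit mass and radius
$r$, taking the transversal through its centre. An integration by
parts gives the bound $O(r^{-1/5})$. So $A_\xi\in C^{-1/5}$, with the
announced norm. The left-hand side of (\ref{line}), divided by $t$,
converges to $A_\xi$ in $C^{-1/4}$. This proves (\ref{nabla}) with
$A_\xi$ in place of $A(\xi)$, and hence the independence of the frame.

We prove that $A_\xi$ is linear in $\xi$ in the standard chart.
Expanding the product along the staircase of Definition \ref{rough},
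we find
$$1-H_{\rm staircase}=\sum_{\rm steps}\mathsf A(\mathrm{step})
+O(n^2n^{-16/5}).$$
By (\ref{line}), $n(1-H_{\rm staircase})$ converges to $A_\xi+A_\eta$.
Similarly, $n(1-H_{\rm segment})$ converges to $A_{\xi+\eta}$.
Property 3 says that these limits are equal for rational $\xi,\eta$,
and continuity does the rest.

It follows from (\ref{line}) that the line integrals of the
mollifications of $A$ converge uniformly to $\mathsf A$. The function
$\mathsf A$ does not depend on the chart. Reading this convergence in
another projective chart shows that the distributions $A_\xi$ of that
chart are the components of the same $1$-form. \qed

\section{The twistor space}

In this section $E$ is a Hermitian vector bundle with a rough
connection. A section of $E$ over $SM$ is called \emph{invariant} if
it is parallel along every geodesic. Until Corollary \ref{degree}, we
replace $\Gamma$ by a torsion-free subgroup of finite index.

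Let $\T=\Gamma\backslash(\H\times\H)$, with the product metric, and
let $D\simeq M$ be the diagonal. Let $p(w_1,w_2)$ be the midpoint of
$w_1$ and $w_2$. A point $q\notin D$ can be written uniquely as
$(\exp(tv),\exp(-tv))$, with $t>0$ and $v=v(q)\in SM$. We set
$\rho=2\log\cosh t$. For $\rho\ge1$, the volume of $\T$ is comparable
to $e^\rho\,d\rho\,dv$. In the disk model centred at $x$, the fibre
$p^{-1}(x)$ is the holomorphic disk $\{(\mu,-\mu)\}$, with
$\mu=\tanh(t/2)v$.

\subsection{A holomorphic bundle}

Set $\E=p^*E$. Since $p$ is a submersion, $\nabla$ can be pulled back
to $\E$. We call \emph{holomorphic} a local section of $\E$, or of
$E$, which is $C^{4/5}$ in good frames and whose covariant derivative
is of type $(1,0)$.

\begin{lemma}\label{frames}
There are $r,C>0$ such that, on the ball of radius $r$ around any
point $q_0$, the bundle $\E$ has a holomorphic frame $\Psi$ with
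\begin{equation}\label{near}
\|\Psi(q)-H_{p(q_0)p(q)}\|\le\min(1/2,\,Ce^{-\rho(q_0)/5}).
\end{equation}
These frames make $\E$ a holomorphic vector bundle. They are
holomorphic in the usual sense along the fibres of $p$, and they
restrict on $D$ to holomorphic frames of $E$.
\end{lemma}

\pf After an isometry, $q_0=(i\eps,i/\eps)$ with $0<\eps\le1$, and
$\eps$ is comparable to $e^{-\rho(q_0)/2}$. The midpoint $a+ib$ of
$(w_1,w_2)$ is characterized by $(w_1-a)(w_2-a)=-b^2$. In the
projective chart $x=(a/\eps,a^2+b^2)$, this reads
\begin{equation}\label{incidence}
x_1+\lambda x_2=\zeta,\qquad
\lambda=\frac{-1}{\eps(w_1+w_2)},\qquad
\zeta=\frac{w_1w_2}{\eps(w_1+w_2)}.
\end{equation}
In the isometric coordinates $w_1'=w_1/\eps$ and $w_2'=-1/(\eps w_2)$,
we have $q_0=(i,i)$ and
$(\lambda,\zeta)=(w_2',w_1')/(1-\eps^2w_1'w_2')$. Hence $(x,\lambda)$
is a smooth function of $q$ near $q_0$, uniformly in $\eps$. At $q_0$
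we have $x=(0,1)$ and $\lambda=i/(1+\eps^2)$.

Near $(0,1)$, the hyperbolic area is at most $C\eps\,dx_1dx_2$. Rescale
a disk of radius $r_0$ around this point to the unit disk. Lemmas
\ref{good} and \ref{form} apply with $\delta=CC_H(\eps r_0^2)^{2/5}$.
We fix $r_0$, independently of $\eps$, so that $\delta$ is small.

For $|\lambda-3i/4|<1/2$, let $I_\lambda$ be the convolution with the
fundamental solution of the elliptic operator
$\lambda\partial_1-\partial_2$, a multiple of $(x_1+\lambda x_2)^{-1}$.
By the Schauder estimates, it maps compactly supported elements of
$C^{-1/5}$ to $C^{4/5}_{\rm loc}$, holomorphically in $\lambda$. Let
$\psi$ be a cutoff function equal to $1$ near the centre. The equation
$$\Psi=1-I_\lambda\big(\psi\,(\lambda A_1-A_2)\Psi\big)$$
is solved in $C^{4/5}$ by a Neumann series. The solution is
$1+O(\delta)$, is holomorphic in $\lambda$, and satisfies
$\nabla_2\Psi=\lambda\nabla_1\Psi$ near the centre.

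Now regard $\Psi(x,\lambda)$ as a function of $q$. By
(\ref{incidence}), its covariant derivative is
$$\nabla_1\Psi\,(dx_1+\lambda\,dx_2)+\partial_\lambda\Psi\,d\lambda
=\nabla_1\Psi\,(d\zeta-x_2\,d\lambda)+\partial_\lambda\Psi\,d\lambda .$$
The substitution of $\lambda(q)$ is justified by expanding $\Psi$ in a
power series in $\lambda$. This form is of type $(1,0)$, because
$\lambda$ and $\zeta$ are holomorphic on $\T$. The same computation
holds on $D$, and holomorphy along the fibres is clear. The bound
(\ref{near}) follows from Lemma \ref{good}. Finally, if $s$ is a
holomorphic section, the Leibniz rule gives $\db(\Psi^{-1}s)=0$. So the
transition functions are holomorphic. \qed

\begin{lemma}\label{smooth}
The bundle $\E$ carries a smooth Hermitian metric, uniformly
equivalent to the original one, with curvature $O(e^{-\rho/5})$. If
$u$ is a continuous invariant section of $E$ over $SM$, there is a
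smooth section $\tilde u$ of $\E$ such that, for $\rho\geq1$,
$$|\db\tilde u(q)|+|\tilde u(q)-u(v(q))|\le Ce^{-\rho(q)/5}.$$
\end{lemma}

\pf Take $r$ small. Choose a cover of $\T$ of bounded multiplicity by
balls $B(q_i,r)$, with $q_i\notin D$, and let $\Psi_i$ be their
frames. Choose a partition of unity $(\theta_i)$, supported in the
balls of radius $r/2$ and bounded in $C^2$. If $q$ lies in the balls
$i$ and $j$, the triangle $p(q_i)p(q_j)p(q)$ has area $O(e^{-\rho/2})$,
by the previous proof. So $\Psi_j^{-1}\Psi_i$ is within
$Ce^{-\rho/5}$ of the constant unitary map $H_{p(q_i)p(q_j)}$. By
Cauchy's estimates, its derivatives are $O(e^{-\rho/5})$ on the
supports. Let $h_i$ be the metric for which $\Psi_i$ is unitary. Then
$\sum\theta_ih_i$ has the required properties.

Next we claim that, for nearby unit vectors $v,v'$ based at $x,x'$,
\begin{equation}\label{holder}
|u(v')-H_{xx'}u(v)|\le Cd(v,v')^{2/5}.
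\end{equation}
Suppose first that $v$ and $v'$ have the same forward endpoint. Follow
their geodesics to two points which are arbitrarily close to each
other. There the corresponding difference is arbitrarily small, by
uniform continuity. The quadrilateral in between is made of two
triangles of area at most $Cd(x,x')$, and (\ref{holder}) follows. The
same holds for backward endpoints. In general, pass through the
geodesic joining the backward endpoint of $v'$ to the forward endpoint
of $v$.

Use the coordinates of the previous proof around $q_i$, with $\eps$
small. For $q\in B(q_i,r)$, the vector $v(q)$ is within $O(\eps)$ of
the orbit of $v(q_i)$, at a bounded time. By invariance, (\ref{holder})
and (\ref{near}), the holomorphic section $\Psi_i(q)u(v(q_i))$ is
within $Ce^{-\rho/5}$ of $u(v(q))$. We set
$\tilde u=\sum\theta_i\Psi_iu(v(q_i))$. The bound on $\db\tilde u$
follows from $\sum\db\theta_i=0$. \qed

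\subsection{A weighted estimate}

The form $\db\tilde u$ decays too slowly to be square integrable on
$\T$. We therefore need to solve the $\db$-equation with a weight
whose curvature has the unfavourable sign. A Hardy inequality
compensates for this.

\begin{proposition}\label{dbar}
Let $0<\beta<1$. There is an integer $m$ with the following property.
If $\phi$ is a smooth $\db$-closed $(0,1)$-form with values in $\E$
and $\int|\phi|^2e^{-\beta\rho}<\infty$, then $\phi=\db\varsigma$ for
a smooth section $\varsigma$ of $\E\otimes\mathcal O(mD)$ such that
$\int_{\rho\ge1}|\varsigma|^2e^{-\beta\rho}<\infty$.
\end{proposition}

\pf We use the disk model, with the normalization $|dw_j|=1-|w_j|^2$
and $\omega=\sum_ji\,dw_j\wedge d\bar w_j/(1-|w_j|^2)^2$. Then
$$e^{-\rho}=\frac{(1-|w_1|^2)(1-|w_2|^2)}{|1-w_1\bar w_2|^2},\qquad
i\partial\db\rho=\omega-\mathsf M,\qquad|\partial_j\rho|\le1,$$
where $\mathsf M=-i\partial\db\log|1-w_1\bar w_2|^2$ has only mixed
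components, of modulus $e^{-\rho}$. Give $\mathcal O(D)$ the invariant
metric in which the section $1$ has norm
$|w_1-w_2|/|1-w_1\bar w_2|$. Its curvature satisfies
$-i\Theta=\mathsf M$.

Let $0<\eta\le1/5$. Multiply the metric of $\E\otimes\mathcal O(mD)$
by
$$\exp\big(m(1-e^{-\eta\rho})/\eta-\beta\rho\big),$$
a weight comparable to $e^{-\beta\rho}$. With $b=me^{-\eta\rho}$, the
resulting curvature is given by
$$-i\Theta=(b-\beta)\omega+\mathsf R,\qquad
\mathsf R=(m-b+\beta)\mathsf M-\eta b\,i\partial\rho\wedge\db\rho
-i\Theta_\E .$$
Since $m-b\le m\eta\rho$ and $\Theta_\E=O(e^{-\rho/5})$, we have
\begin{equation}\label{rest}
|\mathsf R|\le C(\eta+1/m)\,b ,
\end{equation}
with $C$ independent of $\eta$ and $m$.

Let $f$ be a smooth compactly supported section of this bundle,
possibly tensored with $d\bar w_1$. Let $\nabla_2'$ and $\db_2$ be the
two parts of the Chern connection in the variable $w_2$. For
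$\eta+1/m$ small, commuting them gives
\begin{equation}\label{bochner}
\|\db_2f\|^2\ge\|\nabla_2'f\|^2-\beta\|f\|^2+\tfrac12\int b|f|^2 .
\end{equation}
On the other hand $(1-|w_2|^2)^2\partial_{w_2}\partial_{\bar w_2}\rho=1$
and $|\partial_2\rho|\le1$. Integrating this identity by parts against
$|f|^2$ gives
$$\|f\|\le\|\nabla_2'f\|+\|\db_2f\| .$$
By (\ref{bochner}), $\|\nabla_2'f\|\le\|\db_2f\|+\sqrt\beta\,\|f\|$.
Therefore $(1-\sqrt\beta)\|f\|\le2\|\db_2f\|$. Using (\ref{bochner})
once more,
\begin{equation}\label{hardy}
\int(1+b)|f|^2\le C_\beta\|\db_2f\|^2 .
\end{equation}
The same holds with the two variables exchanged.

Let $\psi=\psi_1+\psi_2$ be a smooth compactly supported $(0,1)$-form,
$\psi_j$ being its component along $d\bar w_j$. In the expansion of
$\|\db\psi\|^2+\|\db^*\psi\|^2$, the cross terms add up to
$$2\,\mathrm{Re}\,\big\langle(\db_1^*\db_2+\db_2\db_1^*)\psi_1,
\psi_2\big\rangle .$$
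This anticommutator is a mixed component of the curvature, hence of
$\mathsf R$. So
$$\|\db\psi\|^2+\|\db^*\psi\|^2\ge\|\db_2\psi_1\|^2+\|\db_1\psi_2\|^2
-C\int|\mathsf R||\psi|^2 .$$
By (\ref{rest}) and (\ref{hardy}), the right-hand side is at least
$c\|\psi\|^2$, with $c>0$, once $\eta$ is small and $m$ large. Since
$\T$ is complete, such an estimate implies that every closed $L^2$
form of type $(0,1)$ is $\db$ of an $L^2$ section
\cite[Chapter VIII]{Demailly}. This section is smooth by ellipticity.
Finally, the norm of the section $1$ of $\mathcal O(D)$ is at most
$1$, and is bounded below for $\rho\ge1$. \qed

\subsection{Invariant sections}

A section $u$ of $E$ over $SM$ has a Fourier series
$u(e^{i\theta}v)=\sum_je^{ij\theta}u_j(v)$. The mode $u_j$ is a section
of $E\otimes K^j$, where $K$ is the canonical bundle.

\begin{theorem}\label{modes}
Let $u\ne0$ be a continuous invariant section. There is a least
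integer $j$ such that $u_j\neq0$, and this mode is a holomorphic
section of $E\otimes K^j$.
\end{theorem}

\pf Take $\beta=4/5$. The form $\phi=\db\tilde u$ of Lemma
\ref{smooth} satisfies the assumption of Proposition \ref{dbar},
because $2/5+\beta>1$. So $s=\tilde u-\varsigma$ is a meromorphic
section of $\E$, with a pole of order at most $m$ along $D$. We have
$$\int_1^\infty\|\varsigma(\rho,\cdot)\|^2_{L^2(SM)}\,e^{\rho/5}d\rho
<\infty .$$
Hence $s(\rho,\cdot)$ tends to $u$ in $L^2(SM)$ along a sequence
$\rho\to\infty$. On the fibres of $p$, write
$s=\sum_{j\ge-m}s_j(x)\mu^j$. Taking Fourier coefficients gives
$u_j=s_j$ for $j\geq -m$, and $u_j=0$ otherwise. The leading
coefficient of $s$ along $D$ is a holomorphic section of $\E|_D$
tensored with the $j$-th power of the conormal bundle of $D$, which is
$K$. \qed

We now return to the original group $\Gamma$. Since the stabilizers
act trivially on the fibres of $E$, its invariant holomorphic sections
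form a holomorphic bundle on $M$, whose pull-back is $E$. We denote it
by $E$ also. The invariant $j$-differentials form a line bundle $K_j$
on $M$. If the cone points have orders $m_i$, then
$$\deg K_j=j(2\gen-2)+\sum_i\lfloor j(1-1/m_i)\rfloor\le j\kappa .$$

\begin{corollary}\label{degree}
If $j$ is the lowest mode of a non-zero continuous invariant section,
then $H^0(M,E\otimes K_j)\ne0$. If $E$ is a line bundle, such a
section has exactly one non-zero mode.
\end{corollary}

\pf The mode $u_j$ is $\Gamma$-invariant, which proves the first
assertion. For a line bundle it gives $\deg E+j\kappa\ge0$. Applied to
the section $\bar u$ of $E^*$, it shows that $u$ has a highest mode
$j'$, and that $-\deg E-j'\kappa\ge0$. Hence $j'\le j$. \qed

\section{The random holomorphic bundle}

For $H\in\X$, let $E(H)$ be the holomorphic bundle on $M$ associated
with the adjoint representation on $\gs\otimes\C$. The bracket is
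parallel, hence holomorphic. So $E(H)$ is a holomorphic bundle of Lie
algebras, and it is self-dual through the Killing form. Set $s_0=0$ if
$\gen\ge1$ and $s_0=1$ if $\gen=0$. Our assumption on $M$ says that
$\kappa>2s_0$.

\begin{proposition}\label{stable}
$P_\sigma$-almost surely, every non-zero subsheaf of $E(H)$ has slope
at most $s_0$.
\end{proposition}

\pf \emph{Step 1: a model for each topological type.} The topological
type of $E(H)$ as a bundle of Lie algebras is given by an element of
the finite group $\pi_1(\Ad G)$.

Suppose that $\gen\ge1$. By Got\^o's theorem, every element of a
compact connected semi-simple Lie group is a commutator \cite{HM}.
Hence each type is realized by a flat bundle in which two generators
of $\pi_1(M)$ act by commuting elements of $\Ad G$ and the others act
trivially. This bundle is a sum of line bundles of degree $0$. Choose
a line bundle $L$ of degree $\gen-1$ outside finitely many translates
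of the theta divisor. Then none of these models has a section after
tensoring with $L$.

If $\gen=0$, each type is represented by a cocharacter on which all
roots take the values $-1,0,1$, that is, a minuscule coweight or zero.
This gives a model which is a sum of line bundles of degree at most
$1$. The same vanishing holds with $L=\mathcal O(-2)$.

By the Riemann-Roch theorem, $H^0(E(H)\otimes L)=0$ implies the bound
on the slopes. So it suffices to prove that
$$B=\{H\in\X:H^0(E(H)\otimes L)\ne0\}$$
is negligible. This set is Borel. Indeed, for a given bound on $C_H$,
the transition functions of $E(H)$ on a fixed cover are obtained from
$H$ by convergent iterations, and $\dim H^0$ is a semi-continuous
function of them.

\medskip
\emph{Step 2: deformations of one configuration.} Let $R$ be a small
rectangle of the standard chart, embedded in $M$, with lower left
corner $o$. Trivialize the bundle over $R$ by transporting from $o$
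horizontally and then vertically. In this axial frame, let
$a_1,a_2,\dots$ enumerate the forms $\varphi X\,dx_1$, where $X$ runs
through a basis of $\gs$ and $\varphi$ through a countable dense
family of test functions in the interior of $R$. These are continuous
$1$-forms with values in $E=E(H)$. For $t\in\C^n$, set
$a_t=\sum_{j\le n}t_ja_j$.

A holomorphic $E$-valued $1$-form which pairs to zero with every $a_j$
vanishes on $R$, hence everywhere. By Serre duality, the forms
$a_j^{0,1}$, $j\le n$, span $H^1(M,E)$ for all large $n$. Fix such an
$n$.

Give $E$ the smooth structure defined by its holomorphic frames, and
fix an exponent $p>10$. Say that an $E$-valued $(0,1)$-form $\beta$ of
class $L^p$ is \emph{generic} if $\db+\ad\,\beta$ is injective on
$W^{1,p}(E\otimes L)$. These operators are Fredholm. Hence, in any
finite-dimensional complex space of forms, the non-generic ones form
an analytic subset. A generic form exists by Step 1, because two
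$\db$-operators compatible with the bracket differ by some
$\ad\,\beta$. Considering the line that it spans, we see that $0$ is a
limit of generic forms.

For $\varphi\in W^{1,p}(E)$ and $t\in\C^n$, write
$$e^{-\ad\varphi}\,(\db+\ad\,a_t^{0,1})\,e^{\ad\varphi}
=\db+\ad\,\beta(\varphi,t).$$
The differential of $\beta$ at the origin is
$(\varphi,t)\mapsto\db\varphi+a_t^{0,1}$, which is onto. So the image
of $\beta$ contains a neighbourhood of $0$, and therefore a generic
form. Thus $a_t^{0,1}$ is generic for some $t\in\C^n$. A proper
analytic subset of $\C^n$ meets $\R^n$ in a negligible set. Hence
$a_t^{0,1}$ is generic for almost every $t\in\R^n$.

For $t\in\R^n$, define a new transport $H^t$ as follows. Along a
segment $c$ from $x$ to $y$, set $H^t_{xy}=H_{xy}k(1)$, where
\begin{equation}\label{shift}
\dot k(s)=-\Ad(H_{x\,c(s)}^{-1})\,a_t(\dot c(s))\,k(s),\qquad k(0)=1 .
\end{equation}
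In a good frame for $H$, we have
$H^t_{xy}=H_{xy}-\ad\,a_t(y-x)+o(|y-x|)$ uniformly. So, whenever
$H^t\in\X$, it has the same good frames as $H$ and its covariant
derivative is $\nabla+\ad\,a_t$. Let $\Omega_n$ be the set of those
$H$ such that $H^t\notin B$ for almost every $t\in\R^n$. We have shown
that each $H\in\X$ belongs to $\Omega_n$ for all large $n$.

\medskip
\emph{Step 3: the law of the deformations.} We use Driver's
description of the planar measure in the axial frame \cite{Driver}.
Let $W$ be a white noise on $R$ with intensity $\sigma$, with values
in the Lie algebra of $G$. The transport along vertical segments is
trivial. Along any other segment, it solves the Stratonovich equation
$dh=-(\circ\,dW_s)h$, where $W_s$ is the noise of the region of $R$
below the part of the segment covered at time $s$.

Write $a_t=\alpha_t\,dx_1$, and shift $W$ by the smooth function
$\partial_2\alpha_t\,dx_1dx_2/d\sigma$. This adds the integral of
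$a_t$ to the driving path of each segment. By variation of constants,
the transport is changed exactly as in (\ref{shift}). Since $a_t$
vanishes near $\partial R$, the holonomies along $\partial R$ are
unchanged. Every polygonal loop at $o$ is equivalent to a product of
loops in $R$ and of loops in the closure of its complement. By (A),
(B) and the Cameron-Martin theorem, the law of $H^t$ under $P_\sigma$
is therefore equivalent to $P_\sigma$. It tends to $P_\sigma$ in total
variation as $t\to0$.

By Fubini's theorem, the average of $P_\sigma(H^t\in B)$ over any ball
of $\R^n$ is at most $1-P_\sigma(\Omega_n)$. Shrinking the ball to the
origin gives $P_\sigma(B)\le1-P_\sigma(\Omega_n)$, which tends to $0$.
\qed

\begin{definition}
A configuration $H\in\X$ is {\sl regular} if it has the following
properties.

1. Every non-zero subsheaf of $E(H)$ has slope at most $s_0$.

2. Every endomorphism of $\gs$ which commutes with all the $\Ad H_l$
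commutes with $\Ad G$.

3. The holonomy of some closed geodesic generates a dense subgroup of
a maximal torus.
\end{definition}

\begin{lemma}
Almost every configuration is regular.
\end{lemma}

\pf Property 1 is Proposition \ref{stable}. For $n$ large, some
$n$-tuple of elements of $G$ has the same commutant as $\Ad G$. This
is a maximal rank condition on an analytic matrix, so it holds for
almost every $n$-tuple. By (A), the holonomies around $n$ small faces
have a joint density, which gives property 2.

A primitive closed geodesic which is not its own reverse runs through
some arc exactly once. Its holonomy then has a density, by the
discrete formula, and property 3 holds almost surely. Such a geodesic
exists. Take three closed geodesics which are distinct as unoriented
curves, and a closed geodesic which shadows each of them once, for a
long time. Its reverse visits them in the opposite cyclic order. \qed

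\begin{lemma}\label{descend}
Let $H,H'$ be regular. A real continuous invariant section of
$\mathrm{Hom}(E(H),E(H'))$ over $SM$ is constant on the fibres of
$SM$. It is therefore parallel along every polygonal path.
\end{lemma}

\pf The modes of a real section are symmetric. If it is not constant
on the fibres, its lowest mode $j$ is negative. Corollary \ref{degree}
then gives a non-zero holomorphic map $E(H)\to E(H')\otimes K_j$. Its
image is a quotient of the self-dual bundle $E(H)$, so its slope is at
least $-s_0$. It is also a subsheaf of $E(H')\otimes K_j$, so its
slope is at most $s_0-\kappa$. This contradicts $\kappa>2s_0$. \qed

\section{Mutual singularity of the measures}

\subsection{Reduction of the structure group}

\begin{lemma}\label{livsic}
Let $Q$ be a principal bundle with a rough connection. Its pull-back
to $SM$ has a closed subbundle, invariant under transport along
geodesics, whose structure group $J$ has the following property. Every
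element of $J$ is a limit of conjugates of holonomies of primitive
closed geodesics whose lengths tend to infinity.
\end{lemma}

\pf For $v,v'\in SM$, let $\Lambda(v,v')$ be the set of limits of
transports along geodesic segments whose lengths tend to infinity and
whose initial and final vectors tend to $v$ and $v'$. It is non-empty,
since the geodesic flow has a dense forward orbit. The set of triples
$(v,v',\lambda)$ with $\lambda\in\Lambda(v,v')$ is closed. It is stable
under composition with the transport along the flow.

We have $\Lambda(v',v'')\Lambda(v,v')\subset\Lambda(v,v'')$. Indeed,
lift two approximating segments to $\H$ so that they almost continue
each other, and replace them by a single segment. The vectors at its
ends have the same limits. The change involves a triangle with a side
tending to $0$ and a triangle with an angle tending to $\pi$. Their
areas tend to $0$, hence their holonomies tend to the identity.

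Thus $\Lambda(v,v)$ is a compact subsemigroup of a compact group, and
so it is a group. It follows that
$\Lambda(v',v)=\Lambda(v,v')^{-1}$. Fix $v_0\in SM$ and a point $q_0$
above it. The sets $\Lambda(v_0,v)q_0$ are the fibres of a closed
invariant subbundle, whose group $J$ is identified with
$\Lambda(v_0,v_0)$ by $q_0$.

Choose a closed orbit $c_*$ which does not contain $v_0$. By the same
straightening, there are segments $b_m$ whose end vectors tend to
$v_0$ and which spend a proportion of their length tending to $1$ in a
single stay near $c_*$. We may assume that their lengths tend to
infinity and that their transports converge, to some
$\lambda_*\in\Lambda(v_0,v_0)$. Given $\lambda\in\Lambda(v_0,v_0)$,
take segments $c_n$ approximating $\lambda\lambda_*^{-1}$. Precede
$c_n$ by a much longer segment $b_m$, straighten, and apply the Anosov
closing lemma. In $\H$, the resulting closed geodesic differs from the
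straightened segment by two triangles, each with a side tending to
$0$. Hence its holonomy tends to $\lambda$. It spends more than half
of its length in a single stay near $c_*$, and it also passes near
$v_0$. It is therefore primitive. \qed

\subsection{Configurations with the same traces}

The stabilizers act trivially on $K^N$, which is thus a line bundle
over $M$. Let $k$ be the holonomy of its Levi-Civita connection. It is
equal to $1$ along every closed geodesic, and
$k_{\partial F}=e^{iN\vol(F)}$ for every polygonal disk $F$. For
$\nu\in\Pi_0$ and $H\in\X$, define $\nu\cdot H\in\X$ by
$(\nu\cdot H)_l=\nu(k_l)H_l$. The configurations $H$ and $\nu\cdot H$
have the same holonomy along every closed geodesic.

\begin{proposition}\label{inject}
Let $H,H'$ be regular. Suppose that $\chi(H_c)=\chi(H'_c)$ for all
sufficiently long primitive closed geodesics $c$. Then $H'$ is
conjugate to $\nu\cdot H$ for some $\nu\in\Pi_0$.
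\end{proposition}

\pf Let $Q,Q'$ be the bundles of $H,H'$. Apply Lemma \ref{livsic} to
their fibre product. We obtain a closed subgroup $J\subset G\times G$
such that $\chi(x)=\chi(x')$ for all $(x,x')\in J$.

We first show that the first projection $J_1$ of $J$ is $G$. The
pull-back of $Q$ has an invariant $J_1$-subbundle. So the holonomy of
every closed geodesic is conjugate to an element of $J_1$, and $J_1$
contains a maximal torus. Let $\mathfrak j$ be its Lie algebra. The
orthogonal projection of $\gs$ onto $\mathfrak j\cap\gs$ commutes with
$\Ad J_1$. It therefore defines a real continuous invariant section of
$\mathrm{End}\,E(H)$. By Lemma \ref{descend} this section is parallel.
By regularity, $\mathfrak j\cap\gs$ is then an ideal of $\gs$. As
$\mathfrak j$ contains a Cartan subalgebra, $J_1=G$.

Since the representation is faithful, $\chi(x)=\chi(1)$ holds only for
$x=1$. Hence $J$ is the graph of an injective continuous endomorphism
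of $G$, that is, of an automorphism. It preserves $\chi$, so it is
inner. After translating the subbundle, we may assume that $J$ is the
diagonal. The subbundle is then the graph of a continuous family of
isomorphisms $u(v):Q_v\to Q'_v$ which intertwines the transports along
geodesics.

By Lemma \ref{descend}, $\Ad\,u$ is constant on the fibres of $SM$.
Thus $u(e^{i\theta}v)=u(v)z_v(\theta)$, where $z_v$ is a continuous
path in the centre of $G$ starting at $1$. For each homomorphism
$\varpi:G\to U(1)$, the map $u$ induces a non-zero invariant section
of the line bundle $\mathrm{Hom}(\varpi(Q),\varpi(Q'))$. By Corollary
\ref{degree}, $\varpi(z_v(\theta))=e^{ij\theta}$ for an integer $j$
depending only on $\varpi$. The differentials of these homomorphisms
separate the points of $\gz$. Hence
$$u(e^{i\theta}v)=u(v)\exp(\theta Y)$$
for a fixed $Y\in\gz$. We have $\exp(2\pi Y)=1$ in $G$. At a cone point
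of order $m$, the vectors $v$ and $e^{2\pi i/m}v$ are the same point
of $SM$, so that $\exp(2\pi Y/m)=1$. Therefore $\exp(2\pi Y/N)=1$, and
$Y_\nu=-Y/N$ defines an element $\nu$ of $\Pi_0$.

Levi-Civita transport along a segment preserves the angle with this
segment. By the last display, $u$ intertwines $H$ and $H'$ along any
polygonal path, provided that its argument is carried by Levi-Civita
transport. Along a loop $l$, a vector $v$ comes back rotated by an
angle $\theta_l$ with $e^{-iN\theta_l}=k_l$. We conclude that
$H'_l=u(v)\,\nu(k_l)H_l\,u(v)^{-1}$. \qed

\subsection{The area and the type}

\begin{lemma}\label{twist}
The image of $P_{\sigma,z}$ under $H\mapsto\nu\cdot H$ is equivalent
to $P_{\sigma,z'}$, where $z'=z\nu^{N\kappa}$.
\end{lemma}

\pf Consider a geodesic graph. Set $Y_F=N\vol(F)Y_\nu$. The map
$(g,y)\mapsto(\nu(k)g,(y_F\exp Y_F)_F)$ preserves the product of the
Haar and counting measures. It multiplies the type by
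$\exp(\sum Y_F)=\nu^{N\kappa}$, because each edge occurs once with
each orientation in the boundaries of the faces. So the image of
(\ref{discrete}) has the density
$$\frac{Z_{\sigma,z'}}{Z_{\sigma,z}}\prod_F
\frac{\tilde p_{\sigma(F)}(y_F\exp(-Y_F))}{\tilde p_{\sigma(F)}(y_F)}$$
with respect to the measure (\ref{discrete}) of type $z'$. The heat
kernel is Gaussian on the factor $\gz$ of $\wG$. Hence, for $Y\in\gz$,
$$\tilde p_t(y\exp(-Y))^2/\tilde p_t(y)
=e^{|Y|^2/t}\,\tilde p_t(y\exp(-2Y)).$$
Using the same change of variables for $\nu^2$, we find that the
square of the density has the integral
$$\frac{Z_{\sigma,z'}\,Z_{\sigma,z'\nu^{-2N\kappa}}}{Z_{\sigma,z}^2}\,
\exp\Big(N^2|Y_\nu|^2\sum_F\frac{\vol(F)^2}{\sigma(F)}\Big).$$
The sum is at most $\int(d\vol/d\sigma)^2d\sigma$, whatever the graph.
Forgetting the lifts $y$ can only decrease the $L^2$ norm of the
density. Along an increasing sequence of graphs which generates the
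Borel $\sigma$-field of $\X$, the densities thus form a martingale
bounded in $L^2$. This proves absolute continuity. The converse
follows by using $\nu^{-1}$. \qed

\begin{lemma}\label{param}
There are disjoint conjugation-invariant Borel sets
$\X_{\sigma,z}\subset\X$ such that $P_{\sigma,z}(\X_{\sigma,z})=1$ for
all $(\sigma,z)$.
\end{lemma}

\pf Take successive refinements $\G_n$ of a geodesic triangulation,
with mesh at most $2^{-n}$. Let $\Delta$ be a small triangle of one of
them. Under the planar measure, the variables
$d_G(1,H_{\partial F})^2$, for the faces $F\subset\Delta$ of $\G_n$,
are independent. They have mean $\sigma(F)\dim G+O(\sigma(F)^2)$ and
variance $O(\sigma(F)^2)$. By (A), their sum converges almost surely
to $\sigma(\Delta)\dim G$. These limits determine $\sigma$.

Let $U$ be a small ball around $1$ in $\wG$, which projects
injectively to $G$. If the holonomy of every face of $\G_n$ has a lift
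in $U$, let $z_n$ be the type of the configuration with these lifts.
This quantity is gauge-invariant. Dropping the indicator in
(\ref{discrete}) and using (A), we see that the law of $y_F$ has a
density at most $C\tilde p_{\sigma(F)}$. The probability that some
$y_F$ lies outside $U$ is thus at most
$C\sum_F\sigma(F)^2\le C4^{-n}$. Outside this event, $z_n=z$. We let
$\X_{\sigma,z}$ be the set where the sums above have the stated limits
and $z_n=z$ for all large $n$. \qed

In particular, on $\I$ the measures $P_{\sigma,z}$ are mutually
singular without exception. The exception in Theorem \ref{main} comes
only from the restriction to closed geodesics.

\medskip
\noindent\textbf{Proof of Theorem \ref{main} -- } The second assertion
follows from Lemma \ref{twist}, since $H$ and $\nu\cdot H$ agree on
closed geodesics.

Let $\Omega_{\sigma,z}$ be a Borel set of regular configurations $H$
such that $\nu\cdot H\in\X_{\sigma,z\nu^{N\kappa}}$ for all
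$\nu\in\Pi_0$. By Lemmas \ref{twist} and \ref{param}, it can be chosen
of full $P_{\sigma,z}$-measure. For an integer $\ell$, let
$\Phi_\ell(H)$ be the sequence of the numbers $\chi(H_c)$, where $c$
is primitive of length at least $\ell$. Suppose that
$H\in\Omega_{\sigma,z}$ and $H'\in\Omega_{\sigma',z'}$ have the same
image under $\Phi_\ell$. By Proposition \ref{inject}, $H'$ is
conjugate to some $\nu\cdot H$. Hence $\sigma'=\sigma$ and
$z'=z\nu^{N\kappa}$. If moreover $z'=z$, then $\nu=1$ because $\Pi_0$
is torsion-free, and $H'$ is conjugate to $H$.

We now use Lusin's theorem, according to which two disjoint analytic
sets are separated by a Borel set \cite[Theorem 14.7]{Kechris}. In the
situation of the third assertion, $\Phi_\ell(\Omega_{\sigma,z})$ and
$\Phi_\ell(\Omega_{\sigma',z'})$ are disjoint analytic sets. So there
is $A_\ell\in\W_\ell$ with $P_{\sigma,z}(A_\ell)=1$ and
$P_{\sigma',z'}(A_\ell)=0$. The event $\limsup A_\ell$ belongs to
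$\W_\infty$ and separates the two measures.

Finally, let $A\subset\X$ be a conjugation-invariant Borel set. The
images under $\Phi_\ell$ of $\Omega_{\sigma,z}\cap A$ and
$\Omega_{\sigma,z}\setminus A$ are disjoint. Hence $A$ coincides
$P_{\sigma,z}$-almost surely with an event $A_\ell\in\W_\ell$, and
then also with $\limsup A_\ell\in\W_\infty$. This proves the first
assertion. \qed

\end{document}
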